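# A short proof that infinite volume forces infinite injectivity radius in higher rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frączyk and Gelander proved Margulis' conjecture that an infinite volume quotient of an irreducible higher rank symmetric space contains injected balls of every radius. We give a short proof. Apart from textbook ergodic theory and Lie theory, it uses only Kazhdan's property (T) and the Zassenhaus lemma.

## 1. Introduction

Throughout, $G$ is a connected centre-free simple Lie group of real rank at least $2$, and $X=G/K$ is its symmetric space.

**Theorem** (Frączyk–Gelander [FG, Theorem 1.1]). *Let $\Lambda\le G$ be a discrete subgroup of infinite covolume. For every $r>0$ there is a point of $\Lambda\backslash X$ where the injectivity radius is at least $r$.*

### Previous proofs

We know of two proofs.

The original proof [FG] studies stationary limits of random conjugates of $\Lambda$. The inequality of Gelander, Levit and Margulis [GLM] shows that these limits are discrete. Furstenberg's boundary theory and the Nevo–Zimmer structure theorem [NZ02] show that they are invariant. The Stuck–Zimmer theorem [SZ], which rests on the intermediate factor theorem and property (T), classifies them. Local rigidity then excludes lattices.

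In 2026 Gekhtman, Machado, Solan and Yifrach [GMSY1, GMSY2] gave a second proof, which avoids the Stuck–Zimmer theorem and yields a growth rate. It rests on an effective Nevo–Zimmer theorem, which they prove using heat kernel estimates, entropy and a quantitative generation lemma. It also uses an extension of the inequality of [GLM].

### What is new

The contribution of this paper is the proof in Sections 2–6. It does not invoke the Nevo–Zimmer theorem in either form, the Stuck–Zimmer theorem, any factor theorem, the inequality of [GLM], or local rigidity. It needs no Poisson boundary, heat kernel or entropy, and it uses no lemma of [FG]. Write $G=KAN$. There are four steps.

1. An $AN$-invariant measure on a compact $G$-space is $G$-invariant if the stabilisers of its points are "large" (Lemma 2).
2. There is an explicit compact $G$-space with no invariant measure in which every discrete subgroup of infinite covolume has a fixed point (Lemma 3).
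3. An $AN$-invariant random limit of discrete subgroups is trivial, or large, or has nonzero Lie algebra contained in $\operatorname{Lie}N$ (Lemma 4). For limits of conjugates of $\Lambda$, steps 1 and 2 exclude the large case.
4. In the last case, one element of $A$ expands the shortest elements of all nearby discrete groups. A telescoping sum excludes this (Section 6).

Steps 1 and 2 replace the Nevo–Zimmer theorem, the Stuck–Zimmer theorem and local rigidity. Step 4 replaces [GLM].

Section 7, which is not needed for the Theorem, also recovers the random walk statement [FG, Theorem 1.3]. We obtain no rates, and we do not treat the semisimple extensions in [FG].

### Credit for ideas

Averaging along a singular element of $A$ and applying Mautner's lemma comes from Nevo and Zimmer [NZ99, NZ02], following Margulis' proof of his factor theorem. Three further ideas appear in quantitative form in [GMSY1, GMSY2]: generating $G$ from a stabiliser and a unipotent radical, applying property (T) directly to $G/\Lambda$, and smoothing with a kernel whose logarithm is Lipschitz.

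Lemma 4 combines Furstenberg's approach to the Borel density theorem [F76] with a variant of the Levi subgroup argument of [FG, §6]. Expanding short elements goes back to Kazhdan and Margulis (see [R, Chapter XI]). The use of drift to prevent escape of mass follows Eskin and Margulis [EM] and [GLM].

## 2. Notation and standard facts

We quote two classical theorems.

**(T)** (Kazhdan; see [BHV, §1.6].) There are a compact set $C\subset G$ and $0<\varepsilon<1$ with the following property. If $\pi$ is a unitary representation of $G$ without nonzero invariant vectors, then every vector $\eta$ satisfies $\|\pi(h)\eta-\eta\|\ge\varepsilon\|\eta\|$ for some $h\in C$.

**(Z)** (Zassenhaus; see [R, Theorem 8.16].) There is an open neighbourhood $\Omega$ of $1$ in $G$ such that, for every discrete $\Gamma\le G$, the set $\Gamma\cap\Omega$ lies in a connected nilpotent Lie subgroup.

### Structure theory

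See [Kn, Chapters VI–VII] for background. Using the adjoint representation, realise $G$ as a closed subgroup of $\mathrm{SL}_d(\mathbb R)$, where $d=\dim G$. Choose the basis so that, in the Iwasawa decomposition $G=KAN$, the group $K$ is orthogonal and $A$ is diagonal. Let $\|\cdot\|$ be the Euclidean norm on matrices. Write
$$\mathfrak g=\mathfrak g_0\oplus\bigoplus_\alpha\mathfrak g_\alpha,\qquad \mathfrak n=\bigoplus_{\alpha>0}\mathfrak g_\alpha$$
for the root decomposition under $\mathfrak a=\operatorname{Lie}A$.

Let $A^+$ be the set of $b\in A\setminus\{1\}$ with $\alpha(\log b)\ge0$ for all $\alpha>0$. Singular elements are allowed. For $b\in A^+$, let $\mathfrak v_b,\mathfrak l_b,\mathfrak u_b$ be the sums of the eigenspaces of $\operatorname{Ad}b$ with eigenvalues $<1$, $=1$ and $>1$ respectively. Put
$$V_b=\exp\mathfrak v_b,\qquad L_b=Z_G(b),\qquad U_b=\exp\mathfrak u_b\subset N,\qquad Q_b=L_b\ltimes U_b .$$
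We drop the subscript when $b$ is fixed.

**(S1)** The groups $Q_b$ are the finitely many proper standard parabolic subgroups. Each contains $AN$. Multiplication $V\times L\times U\to G$ is a diffeomorphism onto an open set of full Haar measure.

**(S2)** The space $\mathfrak u+\mathfrak v$ generates $\mathfrak g$, and $L$ acts faithfully on $\mathfrak u$.

To see (S2), note that the subalgebra generated by $\mathfrak u+\mathfrak v$ is normalised by $\mathfrak l$, so it is a nonzero ideal. The Killing form identifies $\mathfrak v$ with the dual of $\mathfrak u$. Hence an element of $L$ acting trivially on $\mathfrak u$ acts trivially on $\mathfrak v$, and so on $\mathfrak g$.

The next lemma is well known. We include a proof.

**Lemma 1.** *Every proper closed subgroup $S$ of $G$ containing $AN$ lies in some $Q_b$.*

*Proof.* Let $\mathfrak s=\operatorname{Lie}S$, and let $\omega\in\mathfrak a^*$ be the sum of the weights of $\mathfrak a$ on $\mathfrak s$, with multiplicity. The nonzero weights on $\mathfrak g/\mathfrak s$ are negative roots, and by (S2) there is at least one. The weights on $\mathfrak g$ sum to zero, so $\omega\ne0$.

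The line $\bigwedge^{\dim\mathfrak s}\mathfrak s$ has weight $\omega$ and is fixed pointwise by $N$, so $\omega$ is dominant. Identifying $\mathfrak a^*$ with $\mathfrak a$ by the Killing form, we get $b=\exp\omega\in A^+$.

By the Bruhat decomposition, every element of $S$ has the form $n_1wn_2$, where $n_1,n_2\in N$ and $w$ normalises $A$. Then $w\in S$. So $w$ preserves $\omega$, which means $w\in L_b$. Thus $n_1wn_2\in Q_b$. ∎

### The space of subgroups

A *compact $G$-space* is a compact metrisable space with a continuous $G$-action. The space $\operatorname{Sub}(G)$ of closed subgroups, with the Chabauty topology and the action $g\cdot H=gHg^{-1}$, is one. Recall that $H_i\to H$ means that every element of $H$ is a limit of elements $\gamma_i\in H_i$, and that every accumulation point of any sequence $\gamma_i\in H_i$ lies in $H$. Put
$$\rho(H)=\inf\{\|\gamma-1\|:\gamma\in H\setminus\{1\}\}\in[0,\infty].$$
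This function is upper semicontinuous, hence Borel. The group $H$ is nontrivial and discrete exactly when $0<\rho(H)<\infty$, and then the infimum is attained.

**(C)** Suppose $H_i\to H$, $\gamma_i\in H_i\setminus\{1\}$ and $\gamma_i\to1$. Then every accumulation point $Y$ of $(\gamma_i-1)/\|\gamma_i-1\|$ lies in $\operatorname{Lie}H$.

Indeed, along a subsequence, $\gamma_i^{\lfloor t/\|\gamma_i-1\|\rfloor}\to\exp(tY)$ for every real $t$. In particular, $H_i\to\{1\}$ implies $\rho(H_i)\to\infty$.

## 3. Large stabilisers force invariance

Call a subgroup $H\le G$ **large** if $\operatorname{Ad}(H)\mathfrak u_b$ spans $\mathfrak g$ for every $b\in A^+$. A subgroup containing a large subgroup is large.

**Lemma 2.** *Let $\lambda$ be an $AN$-invariant probability measure on a compact $G$-space $E$. If the stabiliser $G_z$ is large for $\lambda$-almost every $z$, then $\lambda$ is $G$-invariant.*

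*Proof.* Fix $b\in A^+$. We first show that $\lambda$ is $L$-invariant. For a continuous $f:E\to\mathbb R$, define at every point
$$f^*(z)=\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}f(b^kz).$$
This is a bounded $b$-invariant Borel function, and $\int f^*d\lambda=\int f\,d\lambda$ by Birkhoff's theorem. It has three further properties.

* For $v\in V$ we have $f^*(vz)=f^*(z)$ for *every* $z$, because $b^kvb^{-k}\to1$ and $E$ is compact.
* For $l\in L$ we have $f^*(lz)=(f\circ l)^*(z)$ for *every* $z$, because $l$ commutes with $b$.
* For $u\in U$ we have $f^*(uz)=f^*(z)$ for almost every $z$. This is Mautner's lemma: $AN$ acts continuously and unitarily on $L^2(\lambda)$, so $\|f^*\circ u-f^*\|_2=\|f^*\circ(b^{-k}ub^k)-f^*\|_2\to0$.

Apply the first two properties to $f$ and the third to $f\circ l$. For each $g=vlu\in VLU$ we obtain
$$f^*(gz)=(f\circ l)^*(uz)=(f\circ l)^*(z)\qquad\text{for $\lambda$-almost every }z. \tag{1}$$

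Define $\Phi_z\in L^\infty(G)$ by $\Phi_z(g)=f^*(gz)$. Let $S_z$ be its stabiliser under right translation. This is a closed subgroup, since translation is weak-$*$ continuous. Clearly $S_z\supset G_z$.

The last term of (1) does not depend on $u$, and $VLU$ is conull in $G$. By Fubini's theorem, each fixed $u_0\in U$ therefore lies in $S_z$ for almost every $z$. Taking a countable dense set of $u_0$ gives $S_z\supset U$ for almost every $z$. Then $\operatorname{Lie}S_z$ contains $\operatorname{Ad}(G_z)\mathfrak u$, which spans $\mathfrak g$. So, for almost every $z$, we have $S_z=G$ and $\Phi_z$ is essentially constant.

By Fubini again, the function $g\mapsto\int f^*(gz)\,d\lambda(z)$ is essentially constant. By (1), its value at $g=vlu$ is $\int f\circ l\,d\lambda$. This is continuous on $VLU$, hence constant there. Thus $\int f\circ l\,d\lambda=\int f\,d\lambda$ for all $l\in L$ and all $f$.

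The stabiliser $S$ of $\lambda$ is therefore a closed subgroup containing $AN$ and every $L_b$. Suppose $S\neq G$. By Lemma 1, $S\subset Q_b$ for some $b$. Choose a simple root $\alpha$ with $\alpha(\log b)>0$, so that $\mathfrak g_{-\alpha}\not\subset\operatorname{Lie}Q_b$. Since the rank is at least $2$, there is $b'\in A^+$ with $\alpha(\log b')=0$. Then $\mathfrak g_{-\alpha}\subset\mathfrak l_{b'}\subset\operatorname{Lie}S$, a contradiction. ∎

## 4. A compact space without invariant measures

**Lemma 3.** *There is a compact $G$-space $Z$ with no $G$-invariant probability measure, in which every discrete subgroup of infinite covolume has a fixed point.*

*Proof.* Let $|g|$ be the distance from $g$ to $1$ in a right-invariant Riemannian metric. Then $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$, and the Haar measure of balls grows at most exponentially. So for large $s$ and suitable $c$,
$$d\mu(g)=c\,e^{-s|g|}\,dg$$
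is a symmetric probability measure with $\int|g|\,d\mu<\infty$. Its left and right translates by $h$ are at most $e^{s|h|}\mu$.

*Spectral gap.* Take $C,\varepsilon$ from (T) and put $\delta=\min_{h\in C}e^{-s|h|}$. Let $\pi$ be a unitary representation without nonzero invariant vectors. Let $\xi$ be a unit vector and put $\eta=\pi(\mu)\xi$. Choose $h\in C$ with $\|\pi(h)\eta-\eta\|\ge\varepsilon\|\eta\|$. The measure $\mu-\frac\delta2(\mu+h\mu)$ is positive and has mass $1-\delta$. By the parallelogram law,
$$\|\eta\|\le1-\delta+\tfrac\delta2\|\eta+\pi(h)\eta\|\le1-\delta+\delta\sqrt{1-\varepsilon^2/4}=:\kappa<1 .$$
So $\|\pi(\mu)\|\le\kappa$. Fix $\tau$ with $\kappa<\tau<1$.

*The space.* Let $Z$ be the set of functions $F:G\to\mathbb R$ such that, for all $g,h\in G$,
$$F(1)=0,\qquad |F(hg)-F(g)|\le s|h|,\qquad \int F(yg)\,d\mu(y)\le F(g)+\log\tau .$$
By the Arzelà–Ascoli theorem and dominated convergence, $Z$ is compact and metrisable under locally uniform convergence. The group $G$ acts continuously on $Z$ by
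$$(gF)(h)=F(hg)-F(g).$$

*There is no invariant measure.* Suppose $\nu$ is a $G$-invariant probability measure on $Z$, and put $\chi(g)=\int F(g)\,d\nu(F)$. Invariance gives $\chi(hg)-\chi(g)=\chi(h)$. So $\chi:G\to\mathbb R$ is a continuous homomorphism, and $\chi=0$ because $G$ is simple. But the third condition, at $g=1$, gives $\int\chi\,d\mu\le\log\tau<0$.

*Fixed points.* Let $\Gamma$ be discrete of infinite covolume. Then $L^2(G/\Gamma)$ has no nonzero invariant vectors. So the operator $M\psi(x)=\int\psi(yx)\,d\mu(y)$ has norm at most $\kappa$ on this space. Take a nonzero function $\psi\ge0$ in $C_c(G/\Gamma)$, and define pointwise
$$\varphi=\sum_{n\ge1}\tau^{-n}M^n\psi .$$
Then $\varphi\in L^2(G/\Gamma)$, and everywhere we have
$$\varphi>0,\qquad M\varphi\le\tau\varphi,\qquad \varphi(hx)\le e^{s|h|}\varphi(x).$$
The last inequality holds term by term, by the bound on right translates of $\mu$. It shows that $\varphi$ is finite everywhere. By Jensen's inequality, the function
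$$F(g)=\log\varphi(g\Gamma)-\log\varphi(\Gamma)$$
belongs to $Z$. It is fixed by $\Gamma$. ∎

## 5. $AN$-invariant random subgroups

**Lemma 4.** *Let $\lambda$ be an $AN$-invariant probability measure on $\operatorname{Sub}(G)$. For $\lambda$-almost every $H$:*

*(a) if $H$ is nontrivial and discrete, then $H$ is large;*

*(b) if $H$ is a limit of discrete subgroups, then $\operatorname{Lie}H\subset\mathfrak n$.*

*Proof.* We begin with an observation. Let $H\mapsto W(H)$ be an $AN$-equivariant Borel map to the Grassmannian of subspaces of $\mathfrak g$. Then
$$W(H)\text{ is normalised by $AN$ for almost every }H. \tag{2}$$
Indeed, an element $p\in A\cup N$ has positive real eigenvalues on every exterior power of $\mathfrak g$. By the Jordan form, for every subspace $W$ the sequence $\operatorname{Ad}(p^n)W$ converges to a $p$-invariant subspace. By Poincaré recurrence, almost every $W(H)$ equals this limit. Letting $p$ range over a countable dense subset of $A\cup N$ proves (2).

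We apply (2) to the maps $H\mapsto\operatorname{span}\operatorname{Ad}(H)\mathfrak u_b$ and $H\mapsto\operatorname{Lie}H$. They are $AN$-equivariant. They are respectively lower and upper semicontinuous, hence Borel.

**(a)** There are finitely many spaces $\mathfrak u_b$. So for almost every $H$, each space $\operatorname{span}\operatorname{Ad}(H)\mathfrak u_b$ is normalised by both $H$ and $AN$. If one of them differs from $\mathfrak g$, its normaliser is a proper closed subgroup, because $\mathfrak g$ is simple. Lemma 1 then puts $H$ inside one of the finitely many groups $Q_b$. It therefore suffices to fix $b$ and show that the set $\mathcal D$ of nontrivial discrete subgroups of $Q=LU$ is null.

Conjugation by the diagonal matrix $b^{-1}$ multiplies each nonzero entry of a matrix $q\in Q$ by a factor in $(0,1]$. Hence
$$\|b^{-1}qb-1\|\le\|q-1\|,\qquad\text{with equality only if }q\in L. \tag{3}$$
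So $\rho(b^{-1}\cdot H)\le\rho(H)$ on $\mathcal D$. Both sides have the same distribution, since $\lambda$ and $\mathcal D$ are $b$-invariant. They are therefore equal almost everywhere on $\mathcal D$. When they are equal, an element realising $\rho(H)$ gives equality in (3). Thus $H\cap L\ne\{1\}$ for almost every $H\in\mathcal D$.

Suppose $\lambda(\mathcal D)>0$. Both $\lambda$ and $\mathcal D$ are $U$-invariant. By Fubini, some $H\in\mathcal D$ satisfies $uHu^{-1}\cap L\ne\{1\}$ for Haar-almost every $u\in U$. As $H$ is countable, a single $\gamma\in H\setminus\{1\}$ satisfies $u\gamma u^{-1}\in L$ for a set of $u$ of positive measure. This is a polynomial condition on $\log u$, so it holds for every $u\in U$.

Taking $u=1$ gives $\gamma\in L$. Then $u\gamma u^{-1}\gamma^{-1}\in L\cap U=\{1\}$ for every $u\in U$. So $\gamma$ acts trivially on $\mathfrak u$, contradicting (S2).

**(b)** Let $H$ be a limit of discrete subgroups. By (Z) and passage to the limit, all iterated commutators of $d+1$ elements of $H\cap\Omega$ are trivial. So $\mathfrak h=\operatorname{Lie}H$ is nilpotent. By (2) we may assume that $AN$ normalises $\mathfrak h$. Then $\mathfrak h$ is the sum of its intersections with $\mathfrak g_0$ and with the root spaces.

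Let $Y\in\mathfrak h\cap\mathfrak g_0$. Since $[Y,\mathfrak n]\subset\mathfrak h$, the operator $\operatorname{ad}Y$ is nilpotent on $\mathfrak n$. It is also semisimple, as is $\operatorname{ad}$ of any element of $\mathfrak g_0=Z_{\operatorname{Lie}K}(\mathfrak a)\oplus\mathfrak a$. So $[Y,\mathfrak n]=0$. By (S2) for a regular $b$, we get $Y=0$.

Now let $\alpha>0$ and suppose $0\ne Y\in\mathfrak h\cap\mathfrak g_{-\alpha}$. If $\theta$ is the Cartan involution, then $\theta Y\in\mathfrak n$, and $[\theta Y,Y]$ is a nonzero element of $\mathfrak h\cap\mathfrak g_0$. We have just excluded this. Hence $\mathfrak h\subset\mathfrak n$. ∎

From now on $\Lambda$ is discrete of infinite covolume, and $\mathcal C\subset\operatorname{Sub}(G)$ is the closure of its conjugacy class.

**Proposition 5.** *Let $\lambda$ be an $AN$-invariant probability measure on $\mathcal C$. Then $\lambda$-almost every $H\neq\{1\}$ satisfies $0\ne\operatorname{Lie}H\subset\mathfrak n$.*

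*Proof.* By Lemma 4(b), we need only show that the invariant set of nontrivial discrete subgroups is null. Suppose it is not. After conditioning, we may assume it has full measure. By Lemma 4(a), almost every $H$ is then large.

Take $Z$ from Lemma 3 and form the compact $G$-space
$$E=\{(H,F)\in\mathcal C\times Z: H\text{ fixes }F\}.$$
Its image in $\mathcal C$ is closed, $G$-invariant and contains $\Lambda$, so it is all of $\mathcal C$. Hence the probability measures on $E$ that project to $\lambda$ form a nonempty compact convex set, which $AN$ preserves. The group $AN$ is solvable, hence amenable, so it fixes some such measure $\tilde\lambda$.

The stabiliser of a point $(H,F)\in E$ contains $H$, so it is large $\tilde\lambda$-almost surely. By Lemma 2, $\tilde\lambda$ is $G$-invariant. Its projection to $Z$ contradicts Lemma 3. ∎

## 6. Proof of the Theorem

For a discrete subgroup $\Gamma$, put $\beta(\Gamma)=\max\{0,-\log\rho(\Gamma)\}$. Then
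$$|\beta(\Gamma)-\beta(g\cdot\Gamma)|\le\log(\|g\|\,\|g^{-1}\|). \tag{4}$$

**Lemma 6.** *Suppose discrete subgroups $\Gamma_i$ converge to a non-discrete subgroup $H$. For every $g\in G$,*
$$\liminf_i\big(\beta(\Gamma_i)-\beta(g\cdot\Gamma_i)\big)\ \ge\ \min\{\log\|gYg^{-1}\|:Y\in\operatorname{Lie}H,\ \|Y\|=1\}.$$

*Proof.* Since $H$ is not discrete, both $\rho(\Gamma_i)$ and $\rho(g\cdot\Gamma_i)$ tend to $0$. Choose $\gamma_i\in\Gamma_i$ such that $g\gamma_ig^{-1}$ realises $\rho(g\cdot\Gamma_i)$. Then $\gamma_i\to1$, and for large $i$,
$$\beta(\Gamma_i)-\beta(g\cdot\Gamma_i)=\log\frac{\rho(g\cdot\Gamma_i)}{\rho(\Gamma_i)}\ge\log\frac{\|g(\gamma_i-1)g^{-1}\|}{\|\gamma_i-1\|}.$$
Now apply (C). ∎

**The averages.** Fix $a\in A$ with $\alpha(\log a)\ge1$ for every positive root $\alpha$. Choose, independently and uniformly,

* an integer $j\in\{0,\dots,n^2-1\}$;
* an element $t$ of the ball of radius $n$ about $1$ in $A\cong\mathfrak a$;
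* an element $u$ of a fixed compact identity neighbourhood in $N$.

Let $\lambda_n$ be the distribution of $a^jtu\cdot\Lambda$. Pass to a subsequence along which $\lambda_n$ converges weakly to a probability measure $\lambda$ on $\mathcal C$.

We check that $\lambda$ is $AN$-invariant. For $p\in A$, the distributions of $t$ and $pt$ differ by $o(1)$ in total variation. For $p\in N$, write
$$p\,a^jtu=a^jt\,p'u,\qquad p'=(a^jt)^{-1}p\,(a^jt).$$
For $\alpha>0$ we have $\alpha(\log(a^jt))\ge j-O(n)$. So $p'\to1$ uniformly on the event $j\ge n^{3/2}$, whose probability tends to $1$. Given $(j,t)$ in this event, the distributions of $u$ and $p'u$ differ by $o(1)$ in total variation. In both cases $p\lambda=\lambda$.

**The drift.** Put $D(\Gamma)=\beta(\Gamma)-\beta(a\cdot\Gamma)$. This function is bounded, by (4). The sum over $j$ telescopes. Using $\beta\ge0$ and (4), we get
$$\int D\,d\lambda_n=\frac{\mathbb E\big[\beta(tu\cdot\Lambda)-\beta(a^{n^2}tu\cdot\Lambda)\big]}{n^2}\le\frac{\beta(\Lambda)+O(n)}{n^2}\longrightarrow0 .$$

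For $H\in\mathcal C$, let $D_*(H)$ be the infimum of $\liminf_i D(\Gamma_i)$ over all sequences of conjugates $\Gamma_i$ of $\Lambda$ that converge to $H$. The function $D_*$ is bounded and lower semicontinuous, and $D_*\le D$ on the conjugates of $\Lambda$. Therefore
$$\int D_*\,d\lambda\le\liminf_n\int D\,d\lambda_n\le0. \tag{5}$$

On the other hand, $\log\|aYa^{-1}\|\ge1$ for every unit vector $Y\in\mathfrak n$. By Proposition 5 and Lemma 6, $D_*(H)\ge1$ for $\lambda$-almost every $H\ne\{1\}$. At $H=\{1\}$ we have $D_*(H)=0$, because $\Gamma_i\to\{1\}$ forces both $\rho(\Gamma_i)$ and $\rho(a\cdot\Gamma_i)$ to tend to infinity. So (5) gives
$$\lambda=\delta_{\{1\}}.$$

**Conclusion.** In particular $\{1\}\in\mathcal C$, so there are $g_i\in G$ with $\rho(g_i\cdot\Lambda)\to\infty$. Let $o=K\in X$ and $r>0$. The set $\{g\in G:\operatorname{dist}(go,o)\le2r\}$ is compact. For large $i$ it therefore contains no nontrivial element of $g_i\Lambda g_i^{-1}$.

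Equivalently, every nontrivial element of $\Lambda$ moves $g_i^{-1}o$ by more than $2r$. So the ball of radius $r$ about $g_i^{-1}o$ injects into $\Lambda\backslash X$. This proves the Theorem. ∎

## 7. Complement: the random walk statement

Frączyk and Gelander also show that a certain random walk on $\Lambda\backslash X$ spends most of its time in the $r$-thick part [FG, Theorem 1.3]. Its step distribution is $\sigma=m_K*\delta_{g_0}*m_K$ for a particular $g_0$, where $m_K$ is the Haar probability measure of $K$. Our argument gives this for every $g_0\notin K$.

**Proposition 7.** *For every $g_0\notin K$, the measures $\nu_n=\frac1n\sum_{i=0}^{n-1}\sigma^{*i}*\delta_\Lambda$ converge weakly to $\delta_{\{1\}}$.*

Only here do we use the theory of random walks. Some convolution power of $\sigma$ is absolutely continuous [Ra], so the following two classical results apply.

* Every $\sigma$-stationary probability measure on a compact $G$-space equals $m_K*\lambda$ for some $AN$-invariant probability measure $\lambda$ (Furstenberg [F63]; see [NZ99, §1]).
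* Let $g$ have law $\sigma^{*m}$, and write $g\in Kb(g)K$ with $b(g)\in A^+\cup\{1\}$. Then $\frac1m\log b(g)$ converges in probability to a point of the open Weyl chamber (Guivarc'h–Raugi and Goldsheid–Margulis; see [BQ, Theorem 10.9]).

*Proof.* Every weak limit $\nu$ of $(\nu_n)$ is a stationary measure on $\mathcal C$. By the first result and Proposition 5, $\nu$-almost every $H\ne\{1\}$ satisfies $0\ne\operatorname{Lie}H\subset\operatorname{Ad}(k)\mathfrak n$ for some $k\in K$.

Put $J(g)=\min\{\log\|gYg^{-1}\|:Y\in\mathfrak n,\ \|Y\|=1\}$. For $k\in K$, let $T_k:\mathfrak n\to\mathfrak n$ be $\operatorname{Ad}k$ followed by orthogonal projection to $\mathfrak n$. It has norm at most $1$, so its least singular value is at least $|\det T_k|$. The projection commutes with $\operatorname{Ad}A$. Hence, for $k,k'\in K$ and $b\in A$,
$$J(k'bk)\ge\min_{\alpha>0}\alpha(\log b)+\log|\det T_k| .$$
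The function $\det T_k$ is analytic on the compact connected group $K$ and equals $1$ at the identity. So $\log|\det T_k|$ is integrable. By the second result and the right $K$-invariance of $\sigma^{*m}$, we can fix $m$ with $\int J\,d\sigma^{*m}\ge1$.

Now put
$$D(\Gamma)=\int\big(\beta(\Gamma)-\beta(g\cdot\Gamma)\big)\,d\sigma^{*m}(g),$$
and define $D_*$ as in Section 6. The integrand is bounded, by (4). Lemma 6, Fatou's lemma and right $K$-invariance give $D_*(H)\ge1$ for $\nu$-almost every $H\ne\{1\}$. As before, $D_*(\{1\})=0$. Telescoping gives
$$\int D\,d\nu_n\le\frac1n\sum_{i=0}^{m-1}\int\beta(g\cdot\Lambda)\,d\sigma^{*i}(g)\longrightarrow0 .$$
As in (5), $\int D_*\,d\nu\le0$. Hence $\nu=\delta_{\{1\}}$. ∎
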